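\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbin{\&}}
\newcommand{\End}{\operatorname{end}}
\newcommand{\wt}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{claim}{Claim}

\begin{document}

\title{The lookahead hierarchy of conjunctive and Boolean LL($k$) grammars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Recursive descent with $k$ symbols of lookahead is applicable to grammars with conjunction and negation, and the grammars it can handle are known as Boolean LL($k$) grammars. It is proved that, for every $k \ge 1$, some language is generated by an ordinary context-free LL($k+1$) grammar, but by no Boolean LL($k$) grammar. Hence, the conjunctive and the Boolean LL($k$) languages both form strict hierarchies with respect to $k$. This settles a problem posed by Okhotin in 2007. The same method yields a deterministic context-free language that is not Boolean LL($k$) for any $k$, and shows that neither conjunctive LL nor Boolean LL languages are closed under inverse homomorphisms.
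\end{abstract}

\section{Introduction}

A top-down parser can be strengthened in two ways: it can be allowed to look further ahead, or it can be equipped with further logical operations. This paper shows that the latter cannot replace the former.

Lookahead is the subject of the classical theory of \emph{LL($k$) grammars}, developed by Lewis and Stearns~\cite{LewisStearns} and by Knuth~\cite{Knuth}. A parser for such a grammar chooses a rule for a nonterminal symbol by inspecting the next $k$ input symbols. Kurki-Suonio~\cite{KurkiSuonio} and Rosenkrantz and Stearns~\cite{RosenkrantzStearns} proved that every additional symbol of lookahead enlarges the family of languages that can be parsed.

Logical operations were added to grammars by Okhotin, whose \emph{conjunctive grammars}~\cite{Conjunctive} allow conjunction in the rules, and whose \emph{Boolean grammars}~\cite{Boolean} also allow negation. Top-down parsing extends to both models~\cite{ConjunctiveLL,BooleanLL}. The parser still chooses a rule by the next $k$ symbols, and then scans the same substring once for each condition in that rule. With memoization it works in linear time, and it recognizes some non-context-free languages already for $k=1$.

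Whether lookahead still matters in this setting is one of Okhotin's nine open problems on conjunctive and Boolean grammars~\cite{Nine}, see also his survey~\cite{Survey}. The problem asks whether there is a number $k_0$ such that every Boolean LL($k$) language, for every $k$, is Boolean LL($k_0$). Some limitations of these grammars were established by Okhotin~\cite{LLfamily}: over a one-symbol alphabet they generate only regular languages, and they cannot generate $\{a^n b^{2^n} \mid n \ge 0\}$. These limitations hold for all $k$ at once, and so do not distinguish between the levels. For the subclass of \emph{linear} conjunctive grammars, the question was answered by Olkhovsky and Okhotin~\cite{OlkhovskyOkhotin}, who showed that the hierarchy collapses to LL(1).

Lower bounds have recently been obtained for a related model, Ford's parsing expression grammars~\cite{Ford}. Using an automaton characterization by Loff et al.~\cite{Loff}, Kim and Park~\cite{KimPark} regarded the memory of a parser as a data structure in Yao's cell-probe model~\cite{Yao}, and found a context-free language that has no parsing expression grammar. The present paper shares this point of view. However, parsing expression grammars describe all deterministic context-free languages, including all the languages used below, and so a lower bound of a different kind is needed here.

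The main result is that the hierarchy is strict at every level, and that the levels are separated by ordinary LL languages. Thus, conjunction and negation cannot make up for even one missing symbol of lookahead. The second result is a deterministic context-free language lying outside the whole hierarchy.

The grammars and their parsers are recalled in Section~\ref{S:definitions}, and the separating languages are defined in Section~\ref{S:languages}. A string in such a language consists of a short query, a long counter, and a text. The counter points to a place in the text, where a table with the answers to all queries is stored.

The lower bound starts from the observation that additional conjuncts can reject a substring, but cannot move its end. The ends of substrings are determined by a simple pushdown machine, which we call the \emph{skeleton} of the parser. In Section~\ref{S:skeleton}, the problem is reduced to showing that most queries lead the skeleton into a small set of positions. Section~\ref{S:confusion} proves that a skeleton with insufficient lookahead cannot count exactly, and Section~\ref{S:random} deduces that on a random text it almost never stops near the table. The proof is completed in Section~\ref{S:proof}.

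\section{Boolean Grammars and Recursive Descent}\label{S:definitions}

A \emph{Boolean grammar} is a quadruple $G=(\Sigma,N,R,S)$, where $\Sigma$ is an alphabet, $N$ is a finite set of nonterminal symbols, $S \in N$ is the initial symbol, and $R$ is a finite set of rules of the form
\begin{equation}\label{eq:rule}
	A \to \alpha_1 \C \ldots \C \alpha_i \C \lnot\beta_1 \C \ldots \C \lnot\beta_j
	\qquad (i \ge 1,\ j \ge 0).
\end{equation}
The strings $\alpha_1, \ldots, \alpha_i, \beta_1, \ldots, \beta_j \in (\Sigma \cup N)^*$ are called \emph{conjuncts}, and $\alpha_1$ is the \emph{first conjunct}. The rule asserts that every string representable as each of $\alpha_1,\ldots,\alpha_i$ and as none of $\beta_1,\ldots,\beta_j$ has the property $A$. A grammar is \emph{conjunctive} if $j=0$ in all rules, and \emph{ordinary} (context-free) if, moreover, $i=1$.

The LL($k$) condition is defined following Okhotin~\cite{BooleanLL}. Let $\rightsquigarrow$ denote the replacement of a nonterminal symbol with any conjunct of any of its rules. A grammar is \emph{strongly non-left-recursive} if there is no derivation $A \rightsquigarrow^+ \alpha A \beta$ in which $\alpha$ generates the empty string $\eps$ once all negative conjuncts are deleted from the grammar. For such a grammar, the rules, read as language equations, have a unique solution. It defines a language $L_G(\alpha)$ for each string $\alpha$, and $L(G)=L_G(S)$.

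A string $v$ \emph{follows} $A$ if $S \rightsquigarrow^* \alpha A \beta$ and $v \in L_G(\beta)$ for some $\alpha$ and $\beta$. A strongly non-left-recursive grammar is \emph{LL($k$)} if there is a partial function $T \colon N \times \Sigma^{\le k} \to R$, called the \emph{parsing table}, with the following property: whenever $u$ satisfies the right-hand side of a rule for $A$, and $v$ follows $A$, the value of $T$ on $A$ and the first $k$ symbols of $uv$ is this rule. For ordinary grammars, this is the classical strong LL($k$) condition. A language is \emph{Boolean LL} if it has a Boolean LL($k$) grammar for some $k$, and \emph{conjunctive LL} languages are defined in the same way.

\begin{example}[see~\cite{OlkhovskyOkhotin}]\label{Ex:abc}
The language $\{a^n b^n c^n \mid n \ge 0\}$ has the following conjunctive LL(1) grammar.
\begin{align*}
	S &\to A \C C &
	A &\to aA \mid D &
	D &\to bDc \mid \eps \\
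	&&
	C &\to aCc \mid B &
	B &\to bB \mid \eps
\end{align*}
\end{example}

The \emph{positions} of a string $x$ are $0, \ldots, |x|$, where position $p$ lies immediately after the $p$-th symbol. The \emph{window} at $p$ consists of the next $k$ symbols, or of all remaining symbols if there are fewer than $k$.

The \emph{recursive descent parser} has a procedure for each symbol in $\Sigma \cup N$. A call is made at some position and, if it terminates, either \emph{fails} or \emph{returns} a position.
\begin{enumerate}
\item A symbol from $\Sigma$ called at $p$ returns $p+1$ if it is the next input symbol, and fails otherwise.
\item A string of symbols is called by calling its symbols one after another, each at the position returned by the previous one. It fails as soon as one of them fails. The empty string called at $p$ returns $p$.
\item A nonterminal symbol $A$ called at $p$ looks up a rule~\eqref{eq:rule} in $T$, using the window at $p$, and calls its conjuncts at $p$. It returns $q$ if all $\alpha_1,\ldots,\alpha_i$ return $q$ and none of $\beta_1,\ldots,\beta_j$ returns $q$. Otherwise, or if the table has no entry, it fails.
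\end{enumerate}
The parser \emph{accepts} $x$ if $S$ called at $0$ returns $|x|$.

\begin{oldtheorem}[Okhotin~\cite{BooleanLL}]\label{Th:parser}
The recursive descent parser for a Boolean LL($k$) grammar $G$ accepts exactly the strings in $L(G)$.
\end{oldtheorem}

No other property of LL($k$) grammars is used in the lower bounds. They apply to the parser defined by any grammar and any table, even one obtained by resolving conflicts arbitrarily.

\section{The Separating Languages}\label{S:languages}

Let $\Sigma=\{l,r,a,b,c,d,f,0,1\}$. For every $k \ge 0$, the ordinary grammar $G_k$ contains the following rules.
\begin{align*}
	S &\to QYZ &
	I &\to cI \mid f \\
	Q &\to lQI \mid rQIK \mid A &
	K &\to cK \mid fKK \mid 0 \mid 1 \\
	A &\to aAW \mid \eps &
	Y &\to cY \mid 1 \\
	Z &\to eZ \mid \eps \quad (e \in \Sigma)
\end{align*}
In $G_0$, the rules for $W$ are $W \to b \mid c \mid d \mid f \mid 0 \mid 1$. In $G_k$ with $k \ge 1$, they are
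\begin{equation*}
	W \to bU \mid cV \mid f \mid 0 \mid 1,
	\qquad
	U \to c^k d \mid \eps,
	\qquad
	V \to c^k d c \mid \eps.
\end{equation*}
The strings generated by $W$ are called \emph{codewords}. For $k \ge 1$, they form the set
\begin{equation*}
	\mathcal{C}_k=\{b,\ c,\ f,\ 0,\ 1,\ b c^k d,\ c^{k+1} d c\}.
\end{equation*}
Codewords that are told apart only by a distant symbol $d$ are also used in the classical separation of LL($k$) from LL($k+1$)~\cite{KurkiSuonio,RosenkrantzStearns}.

Let $L_k=L(G_k)$. Let $h$ be the homomorphism with $h(c)=cc$ that leaves the other symbols unchanged, and let $L_\infty=h^{-1}(L_0)$.

\begin{theorem}\label{Th:hierarchy}
For every $k \ge 1$, the language $L_k$ is generated by an ordinary LL($k+1$) grammar, but not by any Boolean LL($k$) grammar.
\end{theorem}

\begin{theorem}\label{Th:deterministic}
The language $L_\infty$ is deterministic context-free, but is not generated by any Boolean LL($k$) grammar, for any $k$.
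\end{theorem}

The positive statements are easier, and are established first.

\begin{lemma}\label{Lm:positive}
For every $k \ge 0$, the grammar $G_k$ is LL($k+1$). The language $L_\infty$ is deterministic context-free.
\end{lemma}
\begin{proof}
The grammar has no left recursion. Every string that follows $Q$ or $A$ begins with a symbol other than $l$, $r$ and $a$, and only $\eps$ follows $Z$. Hence, for every nonterminal symbol except $U$ and $V$, the rule is determined by one symbol of lookahead.

For $k \ge 1$, all strings that follow $U$ or $V$ lie in $\mathcal{C}_k^*\{f,1\}\Sigma^*$. No string in this set begins with $c^k d$. Indeed, $c^k d$ contains neither $f$ nor $1$, so it would have to be a prefix of a concatenation of codewords, whereas every $d$ in a codeword is preceded by $k+1$ symbols of that codeword. Therefore, the non-empty rules for $U$ and $V$ are chosen exactly on the window $c^k d$.

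Finally, $L_0$ is LL(1), and hence deterministic, and the deterministic context-free languages are closed under inverse homomorphisms~\cite{HopcroftUllman}.
\end{proof}

The two lower bounds are proved together. For the rest of the argument, fix $k \ge 1$ and let $L$ be either $L_k$ or $L_\infty$. The following seven strings are called \emph{blocks}:
\begin{equation*}
	c, \qquad c^k b, \qquad c^k f, \qquad c^k 0, \qquad c^k 1, \qquad c^k b c^k d, \qquad c^{k+1} d c.
\end{equation*}
A \emph{block string} is a sequence of blocks, finite unless stated otherwise. It is also read as a string over $\Sigma$, and $|y|$ denotes its length in symbols. Every infinite block string begins with $c^k$, and so does $yc^k$ for every finite block string $y$. Thus, the window at a boundary between blocks will always be $c^k$.

Each block $B$ has a positive \emph{weight} $\wt{B}$, and the weight of a block string is the sum of the weights of its blocks.
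\begin{itemize}
\item For $L=L_k$, the weight is the number of codewords that make up the block. It is $1$ for $c$ and for $c^{k+1}dc$, and $k+1$ for the other five blocks.
\item For $L=L_\infty$, the weight is $|h(B)|$.
\end{itemize}
All lengths and weights of blocks are at most $\mu=4k+4$.

A \emph{query} is a string $u \in \{l,r\}^m$. A function $\varphi \colon \{l,r\}^m \to \{0,1\}$ is represented by a block string $D_\varphi$, which lists a complete binary tree in prefix notation. For $m=0$, it is the block $c^k \varphi(\eps)$. For $m>0$,
\begin{equation*}
	D_\varphi = c^k f \, D_{\varphi_l} \, D_{\varphi_r},
	\qquad \text{where } \varphi_l(u)=\varphi(ul) \text{ and } \varphi_r(u)=\varphi(ur).
\end{equation*}

\begin{lemma}\label{Lm:lookup}
Let $m \ge 1$, let $y$ be a block string of weight $n \ge 1$, and let $z \in \Sigma^*$. Then, for every query $u \in \{l,r\}^m$, the string $u\,a^n y D_\varphi z$ is in $L$ if and only if $\varphi(u)=1$.
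\end{lemma}
\begin{proof}
Let $L=L_k$ and $u=u_1 \ldots u_m$, and run the LL($k+1$) parser for $G_k$. After reading $ua^n$, it has to call $W^n \alpha_m \ldots \alpha_1 YZ$, where $\alpha_i=I$ if $u_i=l$, and $\alpha_i=IK$ if $u_i=r$. The string $y$ consists of $n$ codewords, and each of them is followed by a string in $\mathcal{C}_k^* f \Sigma^*$. Such a string does not begin with $c^kd$, and so every call to $W$ consumes exactly the next codeword.

The parser thus arrives at the beginning of $D_\varphi$. A call to $I$ moves from a node of the tree to its left child, and a call to $K$ skips one subtree. Hence, $\alpha_m \ldots \alpha_1$ leads to the leaf labelled with $\varphi(u)$. Then $Y$ succeeds exactly if this label is $1$, and $Z$ consumes the rest.

For $L=L_\infty$, the same argument is applied to the parser for $G_0$ on the image of the string under $h$. Here $W^n$ consumes the $n$ symbols of $h(y)$, and the additional symbols $c$ in $h(D_\varphi)$ are skipped by $I$, $K$ and $Y$.
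\end{proof}

\section{The Skeleton of a Parser}\label{S:skeleton}

Fix a Boolean grammar over $\Sigma$, together with a parsing table $T$ with lookahead $k$. All constants below may depend on this grammar, on $T$ and on $k$.

The \emph{skeleton} is a machine that uses only the first conjuncts. Its configuration consists of a \emph{stack} $\gamma \in (\Sigma \cup N)^*$, with the top on the left, and a position in a finite or infinite input string $x$. A nonterminal symbol on the top is replaced with the first conjunct of the rule that $T$ gives for the current window. A symbol from $\Sigma$ on the top is popped if it is the next input symbol, and then the position advances. In all other cases, the machine stops.

If the run from the stack $\gamma$ and the position $p$ empties the stack at a position $q$, we say that $\gamma$ \emph{returns} at $q$, and write $\End_x(\gamma,p)=q$. Otherwise, $\End_x(\gamma,p)$ is undefined. The skeleton has three basic properties.
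\begin{enumerate}
\item[(S1)] $\End_x(\gamma\gamma',p)=\End_x(\gamma',\End_x(\gamma,p))$, where either side is defined if and only if the other is.
\item[(S2)] If the parser's call to $\alpha$ at $p$ returns $q$, then $\End_x(\alpha,p)=q$.
\item[(S3)] The steps made at a position depend only on the stack and the window. There is a constant $C$ such that, from the first arrival at a position to the first arrival at the next one, the stack grows by at most $C$ symbols.
\end{enumerate}
Property (S1) is immediate, and (S2) follows by induction on the computation of the call. The bound in (S3) holds because there are finitely many pairs of a top symbol and a window.

Let $u$ be a query of length $m \ge 1$. For every position $p<m$ and every non-empty prefix $\alpha$ of a conjunct, run the skeleton on $ua^k$ from $\alpha$ and $p$. If it reaches position $m$, take its stack at the first arrival there. Let $\Gamma(u)$ be the set of all stacks obtained in this way. By (S3), there is a bound $H=O(m)$, independent of the choice of $u$, such that $\Gamma(u)$ consists of at most $H$ stacks, each of length at most $H$.

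Let $x$ be a string beginning with $a^k$, and let $P$ be a set of its positions that contains $0$ and $|x|$. We say that $P$ \emph{covers} $u$ if it contains all defined values $\End_x(\gamma,0)$ with $\gamma \in \Gamma(u)$.

\begin{lemma}\label{Lm:summary}
Assume that there is a polynomial $\pi$ with the following property. For every $m \ge 1$ and every $\varphi \colon \{l,r\}^m \to \{0,1\}$, there is a string $x=a^n y D_\varphi z$, where $y$ is a block string of weight $n \ge k$, and there is a set of at most $\pi(m)$ positions of $x$ that covers at least three quarters of the queries of length $m$. Then the language accepted by the parser is not $L$.
\end{lemma}
\begin{proof}
Suppose that the parser accepts $L$. Given $\varphi$, take the string $x$ and the set $P$, and number the elements of $P$ in increasing order. The \emph{summary} of $\varphi$ consists of the number $|P|$ and of the outcome of the parser's call to $X$ at $q$ on the input $x$, for all $X \in \Sigma \cup N$ and $q \in P$. Each outcome is recorded as one of the following: the number of the returned position in $P$; ``returns outside $P$''; ``fails''; ``does not terminate''.

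Given only a summary and a query $u$, one can simulate the parser on $ux$ as follows. The procedures called at positions $p<m$ are executed as usual, which is possible because their windows lie within $ua^k$. The position $m+q$, with $q \in P$, is represented by the number of $q$ in $P$, and the outcome of any call made there is read from the summary. In particular, $m$ and $|ux|$ are represented by the first and the last number. If the outcome ``returns outside $P$'' is encountered, the simulation is abandoned. Let $\psi(u)=1$ if the simulation ends in acceptance, and $\psi(u)=0$ otherwise. The function $\psi$ is determined by the summary.

If $P$ covers $u$, then the simulation is never abandoned. Indeed, each call answered from the summary is a call to the last symbol of some prefix $\alpha$ of a conjunct, where this conjunct was called at a position $p<m$. If the call returns $m+q$, then $\End_{ux}(\alpha,p)=m+q$ by (S2). So $q=\End_x(\gamma,0)$ for some $\gamma \in \Gamma(u)$, and $q \in P$. Therefore, $\psi(u)=1$ if and only if the parser accepts $ux$, and $\psi(u)=\varphi(u)$ by Lemma~\ref{Lm:lookup}.

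Thus, $\varphi$ differs from $\psi$ on at most a quarter of the $2^m$ queries. The binary entropy of $\frac14$ is less than $0.82$, so one summary can belong to at most $2^{0.82 \cdot 2^m}$ functions $\varphi$. The number of summaries is at most $\pi(m) \cdot (\pi(m)+3)^{|\Sigma \cup N| \pi(m)}=2^{m^{O(1)}}$. For large $m$, this does not account for all $2^{2^m}$ functions.
\end{proof}

The lemma makes no assumptions about what the parser computes inside $x$. In particular, it accounts for any information about $\varphi$ that conjunction and negation may carry from the table towards the query. It remains to construct the strings $x$, and for this only the skeleton has to be considered.

\section{Counting with Insufficient Lookahead}\label{S:confusion}

For a stack $\gamma$ and a block string $y$, run the skeleton on $yc^k$ from $\gamma$ and position $0$. If it reaches position $|y|$, denote its stack at the first arrival there by $\gamma \cdot y$. Otherwise, $\gamma \cdot y$ is undefined. Since the window at every boundary between blocks is $c^k$, we have $(\gamma \cdot y) \cdot y'=\gamma \cdot (yy')$.

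A stack is \emph{live} if it returns when started at the beginning of some infinite block string. A stack $\gamma$ is \emph{$J$-live} if $\gamma \cdot y$ is defined and live for every block string $y$ with $|y| \le J$. It is \emph{$J$-confused} if there are block strings $y$ and $y'$ of length at most $J$, such that $\gamma \cdot y$ and $\gamma \cdot y'$ are defined and
\begin{equation*}
	\gamma \cdot y=\gamma \cdot y',
	\qquad
	\wt{y} \ne \wt{y'}.
\end{equation*}
The goal of this section is to show that, for large $J$, every $J$-live stack is $J$-confused. This is done by running the skeleton on the infinite block strings $c^\omega$ and $w_i=c^i b c^\omega$, where $i \ge k$. The first lemma deals with symbols that do not return on these strings.

\begin{lemma}\label{Lm:stall}
Let $w$ be either $c^\omega$ or one of the strings $w_i$, and let $X \in \Sigma \cup N$ and $p \ge 0$ be such that $\End_w(X,p)$ is undefined. Then there is a number $J$ such that every $J$-live stack $\gamma=\sigma X \gamma'$ with $\End_w(\sigma,0)=p$ is $J$-confused.
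\end{lemma}
\begin{proof}
Let $y_j$ be the prefix of $w$ of length $j$. We consider only those $j>p$ for which the rest of $w$ is $c^\omega$, so that $y_j$ is a block string.

If the run from $X$ and $p$ does not reach some position $j$, then $\gamma \cdot y_j$ is undefined, and the statement holds vacuously for $J=j$. Otherwise, this run arrives at each position $j$ with a stack $\zeta_j$, which does not depend on $\sigma$ and $\gamma'$, and $\gamma \cdot y_j=\zeta_j\gamma'$. If some $\zeta_j$ is not live, then neither is $\zeta_j\gamma'$, and the statement is again vacuous.

So, for every $j$, there is a block string $z_j$ such that $\zeta_j$ returns at a position within the last block of $z_j$. The stack $\gamma \cdot (y_jz_j)$ is then obtained by running $\gamma'$ over the remaining part of that block. There are finitely many possibilities for this remaining part, while $\wt{y_jz_j}$ tends to infinity. Hence, there are $j$ and $j'$ with the same remaining part and with $\wt{y_jz_j} \ne \wt{y_{j'}z_{j'}}$. They depend only on $w$, $X$ and $p$. Let $J$ be the greater of the lengths of $y_jz_j$ and $y_{j'}z_{j'}$. For a $J$-live $\gamma$, the stacks $\gamma \cdot (y_jz_j)$ and $\gamma \cdot (y_{j'}z_{j'})$ are defined and equal.
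\end{proof}

The next lemma is where the exact amount of lookahead matters.

\begin{lemma}\label{Lm:confusion}
There is a number $J$ such that every $J$-live stack is $J$-confused.
\end{lemma}
\begin{proof}
Let $C_0$ bound the number of input symbols consumed by any single stack symbol that returns on $c^\omega$. Call $c^\omega$ and the strings $w_i$ with $k \le i \le 2k+C_0$ the \emph{test strings}. They have finitely many distinct suffixes. Hence, there is also a bound $C_1$ on the number of input symbols consumed by a single stack symbol that returns when started anywhere in a test string.

Let $J$ be at least as large as the numbers given by Lemma~\ref{Lm:stall} for all test strings, all symbols, and all positions $p \le 2k+C_0$. Let it also be at least $4k+2C_0+C_1+2$, which bounds the lengths of the block strings used below.

Suppose that $\gamma$ is $J$-live, but not $J$-confused. By Lemma~\ref{Lm:stall}, in the run of $\gamma$ on any test string, every symbol of $\gamma$ that is started at a position $p \le 2k+C_0$ returns.

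Consider the run on $c^\omega$. As $\gamma \cdot c^{k+1}$ is defined, the whole of $\gamma$ does not return at any position up to $k$. Hence, $\gamma=\sigma\gamma'$, where $\sigma$ is the shortest prefix that returns at a position $t \ge k+1$, and we have $t \le k+C_0$.

Now run $\sigma$ on $w_i$, for each of the $k+1$ values
\begin{equation*}
	i=t-1,\ t,\ \ldots,\ t+k-1.
\end{equation*}
All these $w_i$ are test strings. The symbols of $\sigma$ started at positions up to $i$ return no later than at $i+C_1$. The remaining symbols of $\sigma$ see only $c^\omega$, on which they return, and together they consume at most $t$ input symbols. So $\sigma$ returns on $w_i$ at some position $t_i \le i+C_1+t$. Furthermore, $t_i \ge i-k+1$, because $w_i$ and $c^\omega$ have the same windows at all positions up to $i-k$, and $i-k<t$.

{\it Case 1:} $t_i \le i$ for all $k+1$ values of $i$. Then $i-t_i \in \{0,\ldots,k-1\}$, and so $i-t_i=i'-t_{i'}$ for some $i \ne i'$. Both $\gamma \cdot (c^ib)$ and $\gamma \cdot (c^{i'}b)$ are obtained by running $\gamma'$ over $c^{i-t_i}b$, and so they are equal. The weight of $c^ib$ is $i+1$ for $L=L_k$, and $2i+1$ for $L=L_\infty$. Thus, the two weights differ, and $\gamma$ is $J$-confused.

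{\it Case 2:} $t_i>i$ for some $i$. Let $y=c^i b c^{t_i-i-1}$ and $y'=c^t$. On any string beginning with $yc^k$, the stack $\sigma$ returns exactly at the end of $y$, and the same holds for $y'$. In particular,
\begin{equation*}
	\gamma \cdot (yc)=\gamma' \cdot c=\gamma \cdot (y'c).
\end{equation*}
If $L=L_\infty$, then $\wt{y}$ is odd and $\wt{y'}$ is even, so $\gamma$ is $J$-confused. If $L=L_k$, then $\wt{y}=t_i$ and $\wt{y'}=t$, and the same conclusion follows unless $t_i=t$.

In the remaining situation, $t-1 \le i<t_i=t$, and so $y=c^{t-1}b$. Append $c^kdc$ to both $y$ and $y'$. The results split into blocks as follows:
\begin{equation*}
	y\,c^kdc=(c)^{t-1-k}\,(c^kbc^kd)\,(c),
	\qquad
	y'c^kdc=(c)^{t-1}\,(c^{k+1}dc).
\end{equation*}
Their weights are $t+1$ and $t$. On both strings, $\sigma$ returns at position $t$, and then $\gamma'$ runs over the same string $c^kdc$. So the resulting stacks are equal, and $\gamma$ is $J$-confused.

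Each case contradicts the choice of $\gamma$.
\end{proof}

\section{The Skeleton on Random Strings}\label{S:random}

Let $B_1,B_2,\ldots$ be independent blocks, each chosen uniformly out of the seven, and let $\Lambda_t=\wt{B_1 \ldots B_t}$, with $\Lambda_0=0$. A position $q$ of the string $B_1B_2\ldots$ \emph{lies in block $t$} if $|B_1 \ldots B_{t-1}| \le q<|B_1 \ldots B_t|$. Let $\tau(\gamma)$ be the number of the block in which the stack $\gamma$, started at position $0$, returns. If it does not return, let $\tau(\gamma)=\infty$. The event $\tau(\gamma)=t$ depends only on $B_1,\ldots,B_t$, because the text after these blocks always begins with $c^k$.

Two estimates are needed. The first says that a fixed stack is unlikely to return late. Bounds of this kind are known for probabilistic pushdown automata, see Br\'azdil et al.~\cite{Brazdil}. Here it is convenient to derive the bound from the following classical result.

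\begin{oldtheorem}[Chomsky and Sch\"utzenberger~\cite{ChomskySchutzenberger}]\label{Th:CS}
If a language has an unambiguous context-free grammar, and $g_t$ is the number of its strings of length $t$, then $\sum_t g_tz^t$ is an algebraic function of $z$.
\end{oldtheorem}

\begin{lemma}\label{Lm:tail}
For every stack $\gamma$, there is $\delta>0$ such that $\Pr[t<\tau(\gamma)<\infty]=O(t^{-\delta})$.
\end{lemma}
\begin{proof}
Regard the blocks as symbols of a seven-symbol alphabet, and consider all finite sequences of blocks on which $\gamma$ returns in the last block. This language is accepted by a deterministic pushdown automaton, which keeps the current block, followed by $c^k$, in its finite control and simulates the skeleton. So it has an unambiguous grammar. By Theorem~\ref{Th:CS}, the function
\begin{equation*}
	F(z)=\sum_{t \ge 1} \Pr[\tau(\gamma)=t]\,z^t
\end{equation*}
is algebraic. It is also bounded and continuous on $[0,1]$. By the Newton--Puiseux theorem~\cite[Thm.~VII.7]{FlajoletSedgewick}, immediately to the left of $z=1$ it is the sum of a convergent series in a fractional power of $1-z$. This series has no negative exponents, as $F$ is bounded. Hence, $F(1)-F(z)=O((1-z)^\delta)$ for some $\delta>0$. On the other hand,
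\begin{equation*}
	F(1)-F(z) \ge (1-z^t)\Pr[t<\tau(\gamma)<\infty].
\end{equation*}
It remains to take $z=1-\frac1t$, for which $1-z^t \ge \frac12$.
\end{proof}

The second estimate says that no stack, however long, is likely to return at a prescribed large weight. For an integer $n$, let
\begin{equation*}
	\rho(\gamma,n)=\Pr[\tau(\gamma)<\infty \text{ and } \Lambda_{\tau(\gamma)-1}=n],
\end{equation*}
and let $\rho$ be zero if its first argument is undefined. Clearly, $\sum_n \rho(\gamma,n) \le 1$. The proof begins with a maximum argument of the kind used by Erd\H{o}s et al.~\cite{ErdosFellerPollard} for the renewal theorem.

\begin{lemma}\label{Lm:miss}
$\sup_\gamma \rho(\gamma,n) \to 0$ as $n \to \infty$, where the supremum is over all stacks.
\end{lemma}
\begin{proof}
Suppose that $\lambda=\limsup_n \sup_\gamma \rho(\gamma,n)$ is positive. Take $J$ from Lemma~\ref{Lm:confusion} and an integer $M \ge 2/\lambda$. Choose stacks $\gamma_i$ and numbers $n_i \to \infty$ with $\rho(\gamma_i,n_i) \to \lambda$.

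For $n>\mu j$, conditioning on the first $j$ blocks gives
\begin{equation*}
	\rho(\gamma,n)=7^{-j}\sum_y \rho(\gamma \cdot y,\ n-\wt{y}),
\end{equation*}
where $y$ ranges over all sequences of $j$ blocks. Substitute $\gamma_i$ and $n_i$ in this equality. The upper limit of each term is at most $\lambda$, and the average of the terms tends to $\lambda$. So each term tends to $\lambda$. Therefore, for a large $i$, the stack $\gamma=\gamma_i$ and the number $n=n_i$ satisfy
\begin{equation}\label{eq:almostmax}
	\rho(\gamma \cdot y,\ n-\wt{y})>\lambda/2
	\qquad \text{for all block strings $y$ with $|y| \le MJ$.}
\end{equation}
In particular, $\gamma$ is $MJ$-live.

By Lemma~\ref{Lm:confusion}, there are block strings $y_1$ and $y'_1$ of length at most $J$, with $\gamma \cdot y_1=\gamma \cdot y'_1$ and $\wt{y_1}<\wt{y'_1}$. The stack $\gamma \cdot y_1$ is $(M-1)J$-live, so the lemma can be applied to it in turn. Continuing in this way, we obtain pairs $(y_1,y'_1),\ldots,(y_M,y'_M)$. The $M+1$ block strings
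\begin{equation*}
	y'_1 \ldots y'_j\, y_{j+1} \ldots y_M \qquad (0 \le j \le M)
\end{equation*}
have length at most $MJ$ and pairwise distinct weights, and all of them take $\gamma$ to the same stack $\zeta$. By~\eqref{eq:almostmax}, $\sum_{n'}\rho(\zeta,n')>(M+1)\lambda/2>1$, which is a contradiction.
\end{proof}

\section{Hiding the Table}\label{S:proof}

The strings required by Lemma~\ref{Lm:summary} are obtained by placing the table inside a random text. A query can make the skeleton jump over a long stretch of this text by using the counter $a^n$, but there are only a few such jumps. The following lemma shows that, for most queries, all the subsequent moves are short.

\begin{lemma}\label{Lm:hide}
The assumption of Lemma~\ref{Lm:summary} is satisfied.
\end{lemma}
\begin{proof}
Fix $m$ and $\varphi$, and let $\Delta=2^{m+1}-1$ be the number of blocks in $D_\varphi$. Consider the random infinite string
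\begin{equation*}
	\xi=a^n B_1B_2\ldots,
\end{equation*}
where $n$ is to be chosen later. Its positions less than $n$ are said to lie in block $0$, and the others lie in blocks $1,2,\ldots$, as before.

Let $E$ be the event that, for some $t$, we have $\Lambda_t=n$ and the next $\Delta$ blocks form $D_\varphi$. The sequence $\Lambda_t$ increases strictly, and it meets every set of $\mu$ consecutive positive integers. Hence, for infinitely many $n$, it takes the value $n$ with probability at least $1/\mu$. Only such $n$ are considered, and for them
\begin{equation}\label{eq:E}
	7^{-\Delta}/\mu \le \Pr[E] \le 7^{-\Delta}.
\end{equation}

Let $C_2$ bound the number of input symbols consumed by any single stack symbol that returns on $a^\omega$, and assume that $n \ge C_2H+k$. The defined values $\End_\xi(X,p)$, with $X \in \Sigma \cup N$ and $0 \le p \le C_2H$, are called \emph{anchors}. There are $O(m)$ of them.

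Let $\gamma=X_1 \ldots X_g$ be a stack with $g \le H$, and let $q_j=\End_\xi(X_1 \ldots X_j,0)$, with $q_0=0$. Let $j_0$ be the least index for which $X_{j_0}$ does not return on $a^\omega$, and let $j_0=g+1$ if there is none. All windows of $\xi$ up to position $n-k$ are equal to $a^k$. So $q_j \le C_2H$ for $j<j_0$, and $q_{j_0}$, if defined, is an anchor greater than $n-k$.

Consider any $j$ with $j_0<j \le g$. Let $s$ and $s'$ be the numbers of the blocks in which $q_{j-1}$ and $q_j$ lie. Any event involving $s$ or $s'$ is understood to require that the corresponding position is defined. The event $s=i$ depends only on $B_1,\ldots,B_i$.

When $X_j$ is started at $q_{j-1}$, at most $\mu$ symbols of block $s$ remain. So, if its run reaches block $s+1$, then by (S3) it does so with a stack of length at most $1+C\mu$. There are finitely many such stacks, and the blocks after $B_s$ are independent of the earlier ones. By Lemma~\ref{Lm:tail}, there is a function $\theta(t)=C_3t^{-\delta}$, with positive constants $C_3$ and $\delta$ independent of $m$, $\varphi$, $n$, $\gamma$ and $j$, such that
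\begin{equation}\label{eq:tail}
	\Pr[\,s'-s>t \mid B_1,\ldots,B_i\,] \le \theta(t)
	\qquad \text{on the event $s=i$,}
\end{equation}
for all $i \ge 0$ and $t \ge 1$.

Let $t_0$ be the least positive integer with $(\mu+3)H^2\theta(t_0) \le \frac14$. It is bounded by a polynomial in $m$. We say that $X_j$ makes a \emph{long move} if $s'-s>t_0$. By~\eqref{eq:tail}, long moves are rare, and the point is that they remain rare under the very unlikely condition $E$.

\begin{claim}
The number $n$ can be chosen so that, for all $\gamma$ and $j$ as above,
\begin{equation*}
	\Pr[\,X_j \text{ makes a long move} \mid E\,] \le (\mu+3)\theta(t_0).
\end{equation*}
\end{claim}
\begin{proof}
Choose $t_1 \ge t_0$ with $\theta(t_1) \le \theta(t_0)7^{-\Delta}/\mu$. This choice does not depend on $n$. The event that $E$ holds and $X_j$ makes a long move is covered by four cases, and we bound its probability in each of them.

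{\it Case 1:} $s'-s>t_1$. By~\eqref{eq:tail} and~\eqref{eq:E}, the probability is at most $\theta(t_1) \le \theta(t_0)\Pr[E]$.

{\it Case 2:} $s'-s \le t_1$ and $\Lambda_s<n-\mu t_1$, that is, the move ends before the table. For each $i$, the event that $s=i$, $t_0<s'-s \le t_1$ and $\Lambda_i<n-\mu t_1$ depends only on $B_1,\ldots,B_{i+t_1}$. It implies that $\Lambda_{i+t_1}<n$. Given these blocks, $E$ has probability at most $7^{-\Delta}$. Summing over $i$ and using~\eqref{eq:tail}, we get a probability of at most $\theta(t_0)7^{-\Delta} \le \mu\theta(t_0)\Pr[E]$.

{\it Case 3:} $\Lambda_s \ge n+\mu\Delta$, that is, the move begins after the table. On the event that $s=i$ and $\Lambda_i \ge n+\mu\Delta$, the blocks $B_1,\ldots,B_i$ determine whether $E$ holds. By~\eqref{eq:tail}, the probability is at most $\theta(t_0)\Pr[E]$.

{\it Case 4:} $n-\mu t_1 \le \Lambda_s<n+\mu\Delta$, that is, the move begins near the table. If $n>\mu t_1$, then $s \ge 1$. So the run of $X_1 \ldots X_{j-1}$ reaches position $n$, and it arrives there with some stack $\zeta$. This stack does not depend on the random blocks, since they always begin with $c^k$. Then $s=\tau(\zeta)$, and $n-\mu(t_1+1) \le \Lambda_{s-1}<n+\mu\Delta$. Hence, the probability is at most
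\begin{equation*}
	\mu(t_1+1+\Delta) \cdot \sup_{n' \ge n-\mu(t_1+1)}\ \sup_\zeta \rho(\zeta,n').
\end{equation*}
By Lemma~\ref{Lm:miss}, for all sufficiently large $n$, this is at most $\theta(t_0)7^{-\Delta}/\mu \le \theta(t_0)\Pr[E]$, regardless of $\gamma$ and $j$.

The four bounds add up to $(\mu+3)\theta(t_0)\Pr[E]$.
\end{proof}

Fix $n$ as in the claim. Call a query $u$ \emph{good} if no symbol of any stack in $\Gamma(u)$ makes a long move. There are at most $H^2$ symbols to consider, so, conditionally on $E$, each query is good with probability at least $\frac34$. Hence, there is a particular string $\xi$ for which $E$ holds and at least three quarters of the queries are good. Fix this string.

A move that is not long advances the position by at most $\mu(t_0+1)$. So, for a good query $u$ and for $\gamma \in \Gamma(u)$, the value $\End_\xi(\gamma,0)$, if defined, lies in the set
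\begin{equation*}
	P_0=[0,\ C_2H] \ \cup \bigcup_{q \text{ is an anchor}} [q,\ q+H\mu(t_0+1)].
\end{equation*}
The size of $P_0$ is bounded by a polynomial in $m$ that does not depend on $\varphi$ or $n$.

Finally, let $x=a^nB_1 \ldots B_t\,c^k$. Here $t$ is so large that $B_1 \ldots B_t$ includes the table provided by $E$, and that all defined values $\End_\xi(\gamma,0)$, over all queries $u$ of length $m$ and all $\gamma \in \Gamma(u)$, are at most $|x|-k$. Then $x$ has the form $a^nyD_\varphi z$ with $\wt{y}=n$. The strings $x$ and $\xi$ have the same windows up to position $|x|-k$. Hence, each of these stacks either returns on $x$ at the same position as on $\xi$, or returns at one of the last $k$ positions of $x$, or does not return. The positions of $x$ that belong to $P_0$, together with its last $k$ positions, therefore cover all good queries.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{Th:hierarchy} and~\ref{Th:deterministic}]
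The positive statements are given by Lemma~\ref{Lm:positive}. Let $k \ge 1$, let $L$ be $L_k$ or $L_\infty$, and let $G$ be any Boolean LL($k$) grammar over $\Sigma$. By Lemmas~\ref{Lm:summary} and~\ref{Lm:hide}, the language accepted by its parser is not $L$. By Theorem~\ref{Th:parser}, this language is $L(G)$.
\end{proof}

An ordinary grammar is also a conjunctive and a Boolean grammar, and so Theorem~\ref{Th:hierarchy} separates the levels of both hierarchies.

\begin{corollary}
For every $k \ge 1$, the Boolean LL($k$) languages are properly contained in the Boolean LL($k+1$) languages. The same holds for conjunctive LL($k$) languages.
\end{corollary}

The language $L_\infty$ in Theorem~\ref{Th:deterministic} is an inverse homomorphic image of the ordinary LL(1) language $L_0$. Together with Example~\ref{Ex:abc}, this gives the following.

\begin{corollary}
Neither the conjunctive LL languages nor the Boolean LL languages are closed under inverse non-erasing homomorphisms. Both families are incomparable with the deterministic context-free languages.
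\end{corollary}

\section{Conclusion}

The lookahead hierarchy of Boolean LL($k$) grammars has been shown to be strict at every level, and the same holds for conjunctive grammars. In this respect, these grammars behave like ordinary LL($k$) grammars, and unlike linear conjunctive ones. The separating languages use no Boolean operations at all, and the union of the hierarchy does not contain all deterministic context-free languages. The reason is that conjunction and negation let a parser test more conditions, but give it no new way of finding where a substring ends.

Two questions are not answered by this method. First, the separating languages use nine symbols, whereas over one symbol the hierarchy collapses to the regular languages. It would be interesting to know whether two symbols suffice at every level. Second, the counting argument needs exponentially many queries of each length, and so it says nothing about bounded languages, that is, subsets of $w_1^* \ldots w_j^*$. Whether lookahead matters for Boolean grammars generating such languages is left for further study.

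\end{document}
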